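\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\RR{{\mathfrak R}}
\def\BB{{\mathfrak B}}
\def\Oc{{\mathcal O}}
\def\Cc{{\mathcal C}}
\def\A{{\mathbf A}}
\def\ST{{\mathbf S}}
\def\one{{\mathbf 1}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Alt{\mathrm{Alt}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PGL{\mathrm{PGL}}
\def\GaL{\Gamma\mathrm{L}}
\def\PGaL{\mathrm{P}\Gamma\mathrm{L}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}

\title[Families of hyperelliptic jacobians]{Families of hyperelliptic jacobians without nontrivial endomorphisms}
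\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $\ne 2$ and $h(x)\in K[x]$ a polynomial of even degree $m\ge 4$ with doubly transitive Galois group $G$. We show that the jacobian of $y^2=(x-t)h(x)$ has geometric endomorphism ring $\Z$ for every $t\in K$, unless $m=q+1$ with $q\equiv 3 \bmod 4$ and $\PSL_2(q)\subset G\subset\PGaL_2(q)$. For each excluded group we give a counterexample. In characteristic zero the jacobian is absolutely simple whenever $m\ge 6$. When $G$ is alternating or symmetric, we also allow an arbitrary polynomial in place of $x-t$.
\end{abstract}

\maketitle

\section{Statements}
\label{intro}

Throughout, $K$ is a field with $\fchar(K)\ne 2$ and algebraic closure $\bar K$. For a separable polynomial $f(x)\in K[x]$ we denote by $\RR_f\subset \bar K$ its set of roots and by $\Gal(f)$ its Galois group over $K$, always regarded as a permutation group on $\RR_f$. The smooth projective curve with equation $y^2=f(x)$ is denoted by $C_f$, and its jacobian by $J(C_f)$. For an abelian variety $X$ over $K$, the ring $\End(X)$ consists of all $\bar K$-endomorphisms, $\End_K(X)$ is the subring of those defined over $K$, and $\End^0(X)=\End(X)\otimes\Q$. The symmetric and alternating groups are $\ST_m$ and $\A_m$.

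Our starting point is a theorem of Zarhin.

\begin{thm}[{\cite[Theorem 1.5]{ZFam}}]
\label{old}
Let $\fchar(K)=0$, let $h(x)\in K[x]$ have even degree $m\ge 10$ and Galois group $\ST_m$ or $\A_m$, and let $f(x)=(x-t)h(x)$ with $t\in K$. Then $\End(J(C_f))=\Z$.
\end{thm}

For $m=8$, and in odd characteristic, \cite[Theorem 1.4]{ZFam} leaves open the possibility that $\End^0(J(C_f))$ is a quadratic field; in odd characteristic it also allows a supersingular jacobian. The sequel \cite{ZTwo} reaches $m\ge 6$ and odd characteristic for the same two groups, under an additional hypothesis on the reduction of the curve at a discrete valuation of $K$. Smaller Galois groups have been studied for irreducible $f(x)$ in \cite{ZMod,ZDouble,EZ,Goodman}, among other papers.

We remove the restriction on the characteristic, cover all even degrees, and determine exactly which doubly transitive groups may replace $\ST_m$ and $\A_m$.

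\begin{defn}
A permutation group $G$ of degree $m$ is {\sl exceptional} if $q=m-1$ is a prime power, $q\equiv 3\bmod 4$, and $\PSL_2(q)\subset G\subset \PGaL_2(q)$ with the usual action on $\P^1(\F_q)$.
\end{defn}

\begin{thm}
\label{main}
Let $G$ be a doubly transitive permutation group of even degree $m\ge 4$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] For every field $K$ of characteristic $\ne 2$, every separable $h(x)\in K[x]$ with $\Gal(h)=G$ and every $t\in K$, the jacobian of $y^2=(x-t)h(x)$ has endomorphism ring $\Z$.
\item[(ii)] $G$ is not exceptional.
\end{itemize}
\end{thm}

Thus (i) holds for $\ST_m$ and $\A_m$ exactly when $m\ge 6$, and it holds for every doubly transitive group of degree $m\equiv 2\bmod 4$, $m\ge6$. In characteristic zero, absolute simplicity survives for the exceptional groups as well.

\begin{thm}
\label{simple}
Suppose that $\fchar(K)=0$ and that $h(x)\in K[x]$ is separable of even degree $m\ge 6$, with doubly transitive Galois group. Let $f(x)=(x-t)h(x)$ with $t\in K$. Then $\End^0(J(C_f))$ is $\Q$ or an imaginary quadratic field. Hence $J(C_f)$ is absolutely simple.
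\end{thm}

For the groups of Theorem \ref{old} we can replace $x-t$ by a polynomial of any degree.

\begin{thm}
\label{cofactor}
Let $f(x)=u(x)h(x)$ be separable, with $u,h\in K[x]$, $\deg(u)\ge 1$ and $m=\deg(h)\ge 6$. Suppose that the Galois group of $h$ over $K(\RR_u)$ is $\ST_m$ or $\A_m$. Let $r\in\{\deg(u),\deg(u)+1\}$ be such that $m+r$ is even. Then $J(C_f)$ is $K$-isogenous to a product $Y\times Y'$, where $\Hom(Y,Y')=0$, the algebra $E=\End^0(Y)$ is a totally real field, and
$$\dim(Y)\ge [E:\Q]\cdot\lfloor m/2\rfloor,\qquad \dim(Y')\le (r-1)/2.$$
Moreover:
\begin{itemize}
\item[(i)] If $r<m$ then $\End(Y)=\Z$.
\item[(ii)] If $r\le 2$ then $\End(J(C_f))=\Z$.
\item[(iii)] If $m$ and $\deg(u)$ are even and $\Gal(u)$ is doubly transitive, then $\End(J(C_f))=\Z$.
\end{itemize}
\end{thm}

The Galois hypothesis here is satisfied if $\Gal(h)\supset\A_m$ and $\A_m$ is not a composition factor of $\Gal(u)$, for instance if $\deg(u)<m$.

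\begin{rem}
Double transitivity cannot be weakened to primitivity in Theorems \ref{main} and \ref{simple} (Example \ref{primitive}). Theorem \ref{main} fails in odd degree, as $y^2=x(x^5-2)$ over $\Q$ shows. For every $m$, assertion (ii) of Theorem \ref{cofactor} fails for the next possible value of $r$ (Example \ref{three}).

The counterexamples that cover all exceptional groups live in the characteristic dividing $q$. In characteristic zero we construct them for $\PSL_2(3)=\A_4$ and $\PSL_2(7)$, so the imaginary quadratic case of Theorem \ref{simple} does occur. We do not decide whether it occurs in characteristic zero for $q\ge 11$.
\end{rem}

Section \ref{group} collects the facts about doubly transitive groups that we need; it relies on the classification of these groups. Section \ref{tate} deals with Tate modules. In Section \ref{AV} we treat abelian varieties whose points of order $2$ form a permutation module, and in Section \ref{order2} we apply the results to jacobians. The approach through this module is that of \cite{ZFam}; we use in addition that it carries only one nonzero invariant alternating form. Theorem \ref{cofactor} is proved in Section \ref{alt}, without any classification of groups. Section \ref{families} contains the examples.

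\section{Doubly transitive groups of even degree}
\label{group}

Let $G$ be a doubly transitive group of permutations of a set $B$ with $m=2g\ge 6$ elements. Let $\pi(\sigma)$ be the number of fixed points of $\sigma\in G$. Let $M$ be the $\F_2$-vector space with basis $B$, let $\epsilon:M\to\F_2$ be the sum of the coordinates, and put
$$M^0=\ker(\epsilon),\qquad \one=\sum_{a\in B}a,\qquad \nu(x)=\epsilon(x)\one .$$
By double transitivity, $\End_G(M)$ has basis $1,\nu$; we have $\nu^2=0$. For the same reason there is exactly one nonzero $G$-invariant alternating form $\bar e$ on $M$, given by $\bar e(a,b)=1$ for distinct $a,b\in B$. Its restriction to $M^0$ has rank $m-2$.

\begin{lem}
\label{index}
A subgroup $H\subset G$ whose index $s$ divides $g$ is doubly transitive.
\end{lem}

\begin{proof}
The irreducible character $\pi-1$ has degree $m-1>s-1$, so it does not occur in the permutation character on $G/H$. Hence $H$ is transitive. For $a\ne b$ in $B$, the index $[G_a:H_a]=s$ is prime to $[G_a:G_{a,b}]=m-1$. Therefore $G_a=H_aG_{a,b}$.
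\end{proof}

\begin{lem}
\label{list}
If $G$ is not exceptional, then it contains a doubly transitive group that has no subgroup of index $2$ and belongs to the following list.
\begin{itemize}
\item[(a)] The triply transitive groups $\A_m$, $\mathrm M_{11}$ $(m=12)$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm M_{24}$.
\item[(b)] $\PSL_2(q)$ with $q\equiv 1\bmod 4$ and $m=q+1$; $\PSU_3(q)$ and ${}^2\mathrm G_2(q)$ with $q\ge3$ odd and $m=q^3+1$.
\item[(c)] $\PSL_k(q)$ acting on $\P^{k-1}(\F_q)$, with $k\ge 4$ even and $q$ odd.
\item[(d)] $\Sp_{2k}(2)$, $k\ge 3$, acting on the $2^{k-1}(2^k+\delta)$ quadratic forms of type $\delta=\pm1$ that polarize to the symplectic form.
\item[(e)] $\mathrm{HS}$ $(m=176)$ and $\mathrm{Co}_3$ $(m=276)$.
\item[(f)] $A\rtimes G_0$ acting on $A=\F_2^n$, where $G_0\subset\GaL_1(2^n)$ has odd order, or $G_0=\SL_k(q)$ with $k\ge 3$ and $m=q^k$.
\item[(g)] $A\rtimes G_0$ acting on $A=\F_2^n$, where $G_0=\SL_2(q)$ with $m=q^2$, or $G_0=\mathrm G_2(q)'$ with $m=q^6$.
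\end{itemize}
In cases {\rm (f)} and {\rm (g)} we may also require that it has no proper subgroup of index dividing $g$.
\end{lem}

\begin{proof}
We use the classification of doubly transitive groups \cite{Cameron}, \cite[Sect. 7.7]{DM}. If $G$ is almost simple and not exceptional, then either $G={}^2\mathrm G_2(3)$ or its socle is one of the simple doubly transitive groups in (a)--(e).

Otherwise $G$ has a regular normal subgroup $A=\F_2^n$ with $n\ge3$. Replace $G$ by a subgroup $A\rtimes G_0$ that is minimal among the doubly transitive subgroups containing $A$. A subgroup of index dividing $g$ is doubly transitive and meets $A$ nontrivially. So it contains $A$ and equals $G$. By Hering's theorem \cite[Appendix 1]{Liebeck}, either $G_0\subset\GaL_1(2^n)$, or $G_0$ contains one of $\SL_k(q)$ $(k\ge2)$, $\Sp_{2k}(q)$, $\mathrm G_2(q)'$ in its natural action, or $n=4$ and $G_0\supset\Sp_4(2)'$. In the first case $G_0$ is solvable and, by minimality, equals its Hall subgroup of odd order. Since $\Sp_{2k}(q)\supset\SL_2(q^k)$ and $\Sp_4(2)'\supset\SL_2(4)$, minimality leaves only (f) and (g).
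\end{proof}

We call the groups supplied by Lemma \ref{list} {\sl basic}. Facts about individual small groups used below are taken from \cite{Atlas,ModAtlas}.

\begin{lem}
\label{basic}
Let $G$ be basic.
\begin{itemize}
\item[(i)] Either some involution of $G$ has a fixed point, or $G$ contains $(\Z/2\Z)^3$.
\item[(ii)] Either $G$ has an element $\sigma$ of odd order that is conjugate to $\sigma^{-1}$ and has $\pi(\sigma)$ odd, or the only $G$-invariant bilinear forms on $M^0$ are $0$ and $\bar e$.
\end{itemize}
\end{lem}

\begin{proof}
In cases (a)--(e) the stabilizer of a point has even order, and in cases (f), (g) we have $n\ge 3$. This gives (i).

The first alternative of (ii) holds in cases (b), (d), (e), (g). In (b) every nontrivial unipotent element has $\pi=1$. We take a transvection in $\PSL_2(q)$ or $\PSU_3(q)$, which is inverted by a diagonal element, and an element of order $3$ of $\PSL_2(8)\subset{}^2\mathrm G_2(q)$. In (d) the point stabilizer contains the dihedral group $\mathrm O_2^{\delta}(2^k)$. A nontrivial element of its cyclic subgroup of order $2^k-\delta$ fixes no nonzero linear form, and so has $\pi=1$. In (e) the elements of order $7$ form a single class, with $\pi=1$ for $\mathrm{HS}$ and $\pi=3$ for $\mathrm{Co}_3$. In (g) we take an element of order $q+1$ in $\SL_2(q)$, or a generator of the center of $\mathrm{SU}_3(2)\subset \mathrm G_2(2)\subset \mathrm G_2(q)$. Neither fixes a nonzero vector. The second lies in $\mathrm G_2(2)'=\PSU_3(3)$, where every element of order $3$ is conjugate to its inverse.

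In the other cases we verify the second alternative. Let $\beta$ be an invariant bilinear form on $M^0$, and put $[a;b,c]=\beta(a+b,a+c)$ for distinct $a,b,c\in B$. These numbers determine $\beta$, because $\beta(a+b,a+b)=[a;b,c]+[b;a,c]$. For $\bar e$ they all equal $1$. This settles case (a).

In case (c), and in case (f) with $G_0=\SL_k(q)$, the group is transitive on ordered non-collinear triples. Adding $\bar e$ if necessary, we may assume that $[a;b,c]$ vanishes on such triples. If $a,b,c$ lie on a line and $z$ does not, then
$$[a;b,c]=[a;z,c]+[b;z,a]+[b;z,c]=0.$$
Thus $\beta=0$.

Finally, let $G_0$ have odd order. Then $M$ is projective. The dual of $M^0$ is $M'=M/\F_2\one$, and there is an exact sequence
$$\Hom_G(M,M')\to\Hom_G(M^0,M')\to H^1(G,M').$$
The first term is $(M')^{G_0}$, of dimension $1$. The last is $H^2(G,\F_2)=H^2(A,\F_2)^{G_0}$, the space of $G_0$-invariant quadratic forms on $A$. It vanishes, since a quadratic form in $n\ge 3$ variables over $\F_2$ has a nontrivial zero and $G_0$ is transitive on $A\setminus\{0\}$. So the middle term has dimension at most $1$.
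\end{proof}

By a {\sl factorization of type $(d,w)$} we mean an identity $\pi=\varphi\psi$ on the elements of odd order, where $\varphi,\psi$ are $2$-modular Brauer characters of $G$ of degrees $d,w>1$, the character $\varphi$ is real, and $\varphi^2$ takes values in $\Z$. Note that $dw=m$.

\begin{lem}
\label{congruence}
Suppose that $G$ has a factorization of type $(d,w)$. Let $P\subset G$ be a subgroup of odd order, cyclic or of prime power order, with $\pi=1$ on $P\setminus\{1\}$. Then $d\equiv w\equiv\pm1\bmod |P|$. In particular, $d,w\ge |P|-1$ and $(|P|-1)^2\le m$.
\end{lem}

\begin{proof}
For $1\ne\sigma\in P$ the nonnegative integer $\varphi(\sigma)^2$ is a unit, so $\varphi(\sigma)=\psi(\sigma)=\pm1$. The sign does not depend on $\sigma$. Indeed, if $P$ is an $\ell$-group then $\varphi(\sigma)\equiv d\bmod\ell$. If $P$ is cyclic, then the rational character $\varphi|_P$ is constant on generators, and $\varphi(\sigma^\ell)\equiv\varphi(\sigma)\bmod\ell$ for each prime $\ell$ dividing $|P|$. The congruences now express the integrality of the multiplicity of the trivial character in $\varphi|_P$ and $\psi|_P$.
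\end{proof}

\begin{lem}
\label{factor}
If a basic group $G$ has a factorization of type $(d,w)$, then $G$ is in case {\rm (g)} and $d=w$.
\end{lem}

\begin{proof}
Lemma \ref{congruence} applies to subgroups $P$ of the following orders.
\begin{itemize}
\item $m-1$ in (a) and (b), except for $\mathrm M_{22}$, where we take $|P|=7$. In (a) the group $P$ is cyclic, and in (b) it is a maximal unipotent subgroup.
\item $2^k-\delta$ in (d).
\item $(q^k-1)/(q-1)$ if $G_0=\SL_k(q)$, $k\ge2$; here $P$ consists of the elements of norm $1$ in $\F_{q^k}$.
\item At least $(2^n-1)/\gcd(n,2^n-1)$ if $G_0\subset\GaL_1(2^n)$; here $P=G_0\cap\F_{2^n}^*$.
\end{itemize}
In each of these cases $(|P|-1)^2>m$, with two exceptions. For $G_0=\SL_2(q)$ we get $d=w=q$. For $\Sp_6(2)$ with $m=36$ we get $d=w=6$.

Consider this last group together with (c) and (e). Each has an element $\sigma$ of odd order with $\pi(\sigma)$ prime to $m$: a transvection in (c), an element of order $7$ in $\Sp_6(2)$ and $\mathrm{HS}$, and one of order $11$ in $\mathrm{Co}_3$. So neither $\varphi$ nor $\psi$ is a multiple of the trivial character. A nontrivial irreducible representation in characteristic $2$ has degree at least $q^{k-1}-1$ in case (c) \cite{LS}, at least $20$ for $\mathrm{HS}$ and at least $22$ for $\mathrm{Co}_3$ \cite{Jansen}. These numbers exceed $\sqrt m$, a contradiction. For $\Sp_6(2)$, both $\varphi$ and $\psi$ must be the character of the natural module. But an element of order $3$ with four-dimensional fixed space has $\varphi=3$ and $\pi=6\ne9$.

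There remains $G_0=\mathrm G_2(q)'$. Its subgroup $\SL_3(q)$ acts on $A$ by the sum of the natural module and its dual, so we may take $|P|=q^2+q+1$. Let $d_0=\min(d,w)$, a divisor of $q^3$. Then $d_0\ge q^2+q$, and $q^3/d_0\equiv\pm1\bmod|P|$ because $q^3\equiv1$. Since $q^3/d_0<q$, we obtain $d_0=q^3$.
\end{proof}

\section{Tate modules and endomorphisms}
\label{tate}

Let $X$ be a principally polarized abelian variety of dimension $g$ over $K$. Let $T$ be its $2$-adic Tate module, $V=T\otimes\Q_2$, and $X_2=T/2T$. The polarization gives a perfect alternating form $e:T\times T\to\Z_2$. Let $\Gamma$ be the image of the absolute Galois group in the group of similitudes of $e$, let $G$ be its image in $\GL(X_2)$, and let $\Gamma(2)$ be the kernel of $\Gamma\to G$, a pro-$2$-group.

Put $\Oc=\End(X)$. We use the following standard facts \cite[Sects. 19--21]{Mumford}. The maps $\Oc\otimes\Z_2\to\End(T)$ and $\Oc/2\Oc\to\End(X_2)$ are injective. The group $\Gamma$ acts on $\Oc$ by conjugation through a finite quotient, with invariants $\End_K(X)$. The Rosati involution $\dagger$ of $\Oc$ is positive, commutes with $\Gamma$, and is the adjunction for $e$. Put $\Oc^{\pm}=\{x\in\Oc\mid x^\dagger=\pm x\}$.

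\begin{sect}
\label{lift}
By the Schur--Zassenhaus theorem, a subgroup of odd order of $G$ lifts isomorphically to $\Gamma$, uniquely up to conjugation by $\Gamma(2)$. The same holds for any closed subgroup of $\Gamma$ and its image in $G$. The lift preserves $e$, and its character on $V$ is the Brauer character of $X_2$.
\end{sect}

\begin{sect}
\label{mink}
By Minkowski's lemma, an automorphism $\gamma$ of finite order of a lattice over $\Z$ or $\Z_2$ with $\gamma\equiv1\bmod 2$ satisfies $\gamma^2=1$. The projectors $(1\pm\gamma)/2$ are then integral. So if a finite group acts on a lattice, trivially modulo $2$, the lattice is the direct sum of its eigenlattices, which belong to characters with values $\pm1$.
\end{sect}

\begin{sect}
\label{tensor}
Let $Z$ be the center of $\End^0(X)$. Then $V\otimes\bar\Q_2=\bigoplus V_\iota$, where $\iota$ runs over the algebra homomorphisms $Z\to\bar\Q_2$. The group $\Gamma$ permutes the summands, and $e$ pairs $V_\iota$ perfectly with $V_{\iota\circ\dagger}$. For a given $\iota$ write
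$$\End^0(X)\otimes_{Z,\iota}\bar\Q_2=\End(U),\qquad V_\iota=U\otimes W,\qquad d=\dim U,\quad w=\dim W.$$

Suppose that $\iota$ is fixed by $\dagger$ and by $\Gamma$. Then $\dagger$ is the adjunction for a nondegenerate symmetric or alternating form on $U$, and $e$ is the tensor product of this form with a form on $W$. By the Skolem--Noether theorem each $\gamma\in\Gamma$ acts on $V_\iota$ as $\gamma_U\otimes\gamma_W$, where $\gamma_U$ is an isometry, unique up to sign. The pairs $(\gamma,\gamma_U)$ form a double cover $\tilde\Gamma$ of $\Gamma$. It acts continuously on $U$ and $W$, and its image in $\GL(U)$ is finite. If $\gamma$ has odd order, then one of its two lifts has the same order and acts by isometries on both factors.
\end{sect}

\begin{lem}
\label{symmetric}
Suppose that $X_2$ carries only one nonzero $G$-invariant alternating form. Then $(\Oc^+/2\Oc^+)^G$ is one-dimensional and $(\Oc^+)^\Gamma=\Z$.
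\end{lem}

\begin{proof}
For $a\in\Oc^+$ we have $e(ax,x)=e(x,ax)=-e(ax,x)$, so the form $e(ax,y)$ on $T$ is alternating. Since $\Oc/\Oc^+$ is torsion-free, this embeds $\Oc^+/2\Oc^+$ equivariantly in the space of alternating forms on $X_2$. The second assertion follows because $\Oc^+/(\Oc^+)^\Gamma$ is torsion-free.
\end{proof}

\begin{lem}
\label{involution}
Let $\Lambda$ be a $\Z_2$-lattice with an alternating form $e$. Let $\gamma$ be an isometry with $\gamma^2=\pm1$ and $e(\gamma x,x)\ne0$ for some $x$. Then $\gamma^2=-1$, and the rank of $\gamma-1$ on $\Lambda/2\Lambda$ is half the rank of $\Lambda$.
\end{lem}

\begin{proof}
If $\gamma^2=1$ then $e(\gamma x,x)=e(x,\gamma x)$, which forces $e(\gamma x,x)=0$. So $\gamma^2=-1$, and $\Lambda$ is free over the discrete valuation ring $\Z_2[\sqrt{-1}]$.
\end{proof}

\section{Abelian varieties}
\label{AV}

We keep the notation of the two preceding sections.

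\begin{thm}
\label{mainAV}
Let $X$ be a principally polarized abelian variety of dimension $g\ge3$ over $K$. Suppose that $X_2$ has a basis $B$ that is permuted doubly transitively by $G$. If $G$ is not exceptional, then $\End(X)=\Z$.
\end{thm}

In the next five propositions $X_2=M$ has such a basis, the group $G$ may be exceptional unless stated otherwise, and $K$ contains all roots of unity of $2$-power order. Thus $\Gamma$ preserves $e$. The reduction of $e$ is necessarily $\bar e$, and Lemma \ref{symmetric} applies.

\begin{prop}
\label{center}
The center $Z$ is $\Q$ or an imaginary quadratic field.
\end{prop}

\begin{proof}
Let $Z^+$ be the fixed algebra of $\dagger$ in $Z$, and let $s=\dim Z^+$. By Lemma \ref{symmetric}, $\Gamma$ permutes transitively the $s$ eigenspaces of $Z^+$ in $V\otimes\bar\Q_2$. They are mutually orthogonal, hence of even dimension, so $s$ divides $g$. By Lemma \ref{index}, the stabilizer of one eigenspace still has doubly transitive image in $G$. The same argument over the corresponding extension of $K$ shows that this stabilizer is transitive on the eigenspaces. Thus $s=1$, and the positivity of $\dagger$ gives the result.
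\end{proof}

\begin{prop}
\label{rational}
If $G$ is basic, then $\End_K(X)=\Z$.
\end{prop}

\begin{proof}
Suppose not. Since $\End_K(X)/2\End_K(X)$ embeds in $\End_G(M)$, these two rings coincide and $E=\End_K(X)\otimes\Q$ has dimension $2$. By Lemma \ref{symmetric} and positivity, $E$ is an imaginary quadratic field on which $\dagger$ is the conjugation. We show that both alternatives of Lemma \ref{basic}(ii) fail.

The two eigenspaces of $E$ in $V\otimes\bar\Q_2$ are mutually dual $\Gamma$-modules; let $\chi$ be the character of one of them. If $\sigma\in G$ has odd order and is conjugate to its inverse, then the same is true of its lift $\gamma$ from \ref{lift}. So $\pi(\sigma)=\chi(\gamma)+\chi(\gamma^{-1})=2\chi(\gamma)$ is even.

It remains to construct an invariant form $\beta\ne0,\bar e$ on $M^0$. By Jordan's lemma, a point stabilizer contains an element that moves all other points. Hence some element of $\Gamma$ has odd trace on $T$. It acts $E\otimes\Q_2$-linearly, and integers of a ramified quadratic extension of $\Q_2$ have even trace. So $2$ is unramified in $E$. The maximal order of $E\otimes\Q_2$ is therefore $\Z_2[\omega]$ with $\omega+\omega^\dagger=1$, and $\End_K(X)\otimes\Z_2=\Z_2[2^k\omega]$ for some $k$. As $\End_G(M)$ is not reduced, $k\ge1$. Then $2^k\omega$ reduces to the only nonzero nilpotent element $\nu$ of $\End_G(M)$. The $\Gamma$-invariant form $\Phi(x,y)=e(2^k\omega x,y)$ on $T$ thus satisfies
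\begin{equation}
\label{Phi}
\Phi(x,y)\equiv\epsilon(x)\epsilon(y)\bmod 2,\qquad \Phi(x,y)-\Phi(y,x)=2^ke(x,y).
\end{equation}
Choose $v\in T$ with $\epsilon(v)=1$, so that $\Phi(v,v)$ is a unit. The lattices
$$T_1=\{x\in T\mid\Phi(x,v)=0\},\qquad T_2=\{y\in T\mid\Phi(v,y)=0\}$$
are complements to $\Z_2v$, and both reduce to $M^0$. Projection along $v$ identifies $T_1$ with $T_2$, and the restriction of $\Phi$ to $T_1\times T_1$ with its restriction to $T_1\times T_2$. Write this restriction as $2^j\Phi_1$, where $\Phi_1$ is integral with nonzero reduction $\beta:M^0\times M^0\to\F_2$. By \eqref{Phi} this is possible, and $1\le j\le k$.

The form $\beta$ is $G$-invariant. Indeed, with respect to the decompositions $\wedge^2T=(v\wedge T_i)\oplus\wedge^2T_i$, the invariant form $\wedge^2\Phi$ is block diagonal, with blocks $2^j\Phi(v,v)\Phi_1$ and $2^{2j}\wedge^2\Phi_1$. So the reduction of $2^{-j}\wedge^2\Phi$ factors through the $G$-module $\wedge^2M/\wedge^2M^0\cong M^0$, where it equals $\beta$.

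If $j=k$, then $\beta$ is not symmetric by \eqref{Phi}, and so $\beta\ne\bar e$. Let $j<k$. Then $\omega$ has at least $1+\mathrm{rank}(\beta)$ non-integral elementary divisors with respect to $T$. So for $T'=T+\omega T$ the group $T'/T$ needs at least this many generators. On the other hand, $T'/2T'$ is spanned by the image $\bar T$ of $T$ together with $\omega\bar T$. Hence $\dim\bar T\ge g$, and $T'/T$ is generated by $g$ elements. Therefore $\mathrm{rank}(\beta)\le g-1<m-2$, and again $\beta\ne\bar e$.
\end{proof}

When $Z=\Q$, we use \ref{tensor} for the unique $\iota$. Then $dw=m$ and $\Oc$ has rank $d^2$.

\begin{prop}
\label{givesfactor}
If $Z=\Q$ and $d,w>1$, then $G$ has a factorization of type $(d,w)$.
\end{prop}

\begin{proof}
The representations $U$ and $W$ of the compact group $\tilde\Gamma$ are defined over a finite extension of $\Q_2$. The kernel of $\tilde\Gamma\to G$ is a pro-$2$-group, so it acts trivially on their semisimplified reductions. We get Brauer characters $\varphi,\psi$ of $G$ with $\varphi\psi=\pi$. As $U$ is self-dual, $\varphi$ is real and $\varphi^2$ gives the traces of elements of odd order on the lattice $\Oc$.
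\end{proof}

The next statement excludes supersingular varieties. Its first step, the use of Minkowski's lemma for the finite group $\Gamma$, comes from \cite{ZSuper}.

\begin{prop}
\label{super}
If $G$ is basic and $Z=\Q$, then $w\ne1$.
\end{prop}

\begin{proof}
Let $w=1$. An element of $\Gamma$ that centralizes $\Oc$ is then a scalar, hence $\pm1$. So $\Gamma$ is finite. By \ref{mink}, $T$ is the direct sum of $s$ eigenlattices of $\Gamma(2)$, which are mutually orthogonal. Each $\Gamma$-orbit of summands yields its own nonzero invariant alternating form on $M$, so there is a single orbit and $s$ divides $g$. By Lemma \ref{index} the same argument applies to the stabilizer of a summand. Hence $s=1$, that is, $\Gamma(2)\subset\{\pm1\}$.

Let $\tau\in G$ be an involution. Its lifts have square $\pm1$, and $\bar e(\tau a,a)=1$ for any $a\in B$ moved by $\tau$. By Lemma \ref{involution}, the lifts have square $-1$ and $\tau-1$ has rank $g$ on $M$. So $\tau$ has no fixed point. Moreover, on an elementary abelian $2$-subgroup of $G$, squaring of lifts is a quadratic form without nontrivial zeros. Such a subgroup has order at most $4$. This contradicts Lemma \ref{basic}(i).
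\end{proof}

\begin{prop}
\label{affine}
If $G$ is basic, in case {\rm (g)}, and $Z=\Q$, then $d\ne w$.
\end{prop}

\begin{proof}
Suppose that $d^2=m=2^n$. Here $n\ge4$ and $G_0$ is simple. Let $\tilde\Delta$ be the image of $\tilde\Gamma$ in $\GL(U)$, so that $\Delta=\tilde\Delta/\{\pm1\}$ is the image of $\Gamma$ in $\Aut(\Oc)$.

{\bf Step 1.} {\sl Every abelian normal subgroup of $\tilde\Delta$ lies in $\{\pm1\}$.} By Proposition \ref{rational}, $U$ is irreducible. So the eigenspaces of such a subgroup are permuted transitively, and their number divides $d$, which divides $g$. The stabilizer in $\Gamma$ of one of them therefore maps onto $G$. By Proposition \ref{rational} over the corresponding extension of $K$, there is only one eigenspace. The only scalar isometries are $\pm1$.

{\bf Step 2.} {\sl The preimage $\Gamma_A\subset\Gamma$ of $A$ acts trivially on $\Oc$.} Suppose not. If $\Gamma(2)$ has nontrivial image in $\Delta$, let $N$ be a minimal normal subgroup of $\Delta$ inside that image. Otherwise let $N\cong A$ be the image of $\Gamma_A$. In both cases $N$ is an elementary abelian $2$-group and a minimal normal subgroup of $\Delta$. The image of $\Gamma_A$ is a normal $2$-subgroup, so it centralizes $N$. Thus $N$ is an irreducible $G_0$-module.

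By Step 1, the preimage $\tilde N\subset\tilde\Delta$ has center $\{\pm1\}$. So squaring in $\tilde N$ defines a nondegenerate $G_0$-invariant quadratic form on $N$. It follows that $|N|=2^{2b}$ and that $G_0$ embeds in $\Sp_{2b}(2)$. Since $2^n-1$ divides $|G_0|$, we get $2b\ge n$: use Zsigmondy's theorem if $n\ne6$, and the prime $7$ if $n=6$. In particular, the quadratic form takes both values on nonzero vectors, so $G_0$ has at least three orbits on $N$. This rules out $N\cong A$.

Hence $N$ acts trivially on $\Oc/2\Oc$. The elements of $\tilde N\subset\End(U)$ are eigenvectors for conjugation by $N$, and they afford all characters of $N$. As $\Oc$ has rank $2^n\le|N|$, it follows from \ref{mink} that $\Oc$ is a direct sum of eigenlattices of rank one, one for each character. So $\Oc/2\Oc$ is the permutation module on $\Hom(N,\{\pm1\})\cong N$, and its invariants have dimension at least $3$. But they lie in the two-dimensional $\End_G(M)$, a contradiction.

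{\bf Step 3.} Now $\Delta$ is a quotient of $G_0$. The group $\mathrm G_2(2)'=\PSU_3(3)$ has no irreducible projective representation of degree $8$ in characteristic zero, so $q\ge4$. Then $G_0$ contains a group $F\cong(\Z/2\Z)^2$ whose three involutions have the same fixed subspace $A^F$, of order $d$. For $\SL_2(q)$ take $F$ unipotent. For $\mathrm G_2(q)$ take $F$ unipotent in the subgroup $\SL_2(q)$ attached to a short root. The weights of $A$ are the six short roots, so under this subgroup $A$ is the direct sum of two natural modules and a Frobenius twist of the natural module.

By Step 2, $\Oc/2\Oc$ lies in $\End_A(M)=\F_2[A]$, and equality holds by dimension. The adjoint of a translation $a\in A$ is $a^{-1}=a$. So $\dagger$ is trivial modulo $2$, and $\Oc=\Oc^+\oplus\Oc^-$.

As an $F$-module, $\F_2[A]$ is the direct sum of a free module and the trivial module $\F_2[A^F]$ of dimension $d$. Free direct summands of the reduction of a $\Z_2[F]$-lattice lift to free direct summands. By the Krull--Schmidt theorem we can therefore write
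$$\Oc^\pm\otimes\Z_2=L^\pm\oplus(\text{a free $\Z_2[F]$-module}),$$
where $L=L^+\oplus L^-$ has rank $d$.

Both $L^+$ and $L^-$ are nonzero. Indeed, by Lemma \ref{symmetric} each of $\Oc^\pm/2\Oc^\pm$ contains a nonzero element of $(\Oc/2\Oc)^G=\{0,1,\nu,1+\nu\}$. Since $\nu$ is the sum of all translations, such an element has a nonzero coefficient at some point of $A^F$. So it is not of the form $\sum_{\tau\in F}\tau x$, whereas all invariants of a free module are of this form.

For an involution $\tau\in F$, the composite $\dagger\tau$ is an involutive anti-automorphism of $\End(U)$, so its trace is $\pm d$. The free summands contribute zero to this trace. Therefore $\dagger\tau$ acts on $L$ as $\pm1$. The product of these three operators is $\dagger$, so $\dagger$ is a scalar on $L$. This contradicts $L^\pm\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainAV}]
Extending $K$ does not change $\End(X)$. By Lemma \ref{list} we may thus assume that $G$ is basic. As $G$ has no subgroup of index $2$, it is unchanged by Galois pro-$2$ extensions of $K$. So we may assume that $K$ contains the roots of unity of $2$-power order and, by Proposition \ref{center}, that $\Gamma$ acts trivially on $Z$. Proposition \ref{rational} gives $Z=\Q$, and Proposition \ref{super} gives $w>1$. If $d>1$, then Proposition \ref{givesfactor} and Lemma \ref{factor} put us in case (g) with $d=w$, contrary to Proposition \ref{affine}. Hence $d=1$.
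\end{proof}

\section{Points of order 2 on hyperelliptic jacobians}
\label{order2}

\begin{sect}
\label{subsets}
Let $\BB\subset\P^1(\bar K)$ be the set of branch points of $C_f\to\P^1$. It consists of $\RR_f$, together with $\infty$ if $\deg(f)$ is odd. The Galois module $J(C_f)_2$ is the group of subsets of $\BB$ of even size, under symmetric difference, modulo $\{\emptyset,\BB\}$; see for example \cite[Sect. 5]{ZMod}.

If $f(x)=(x-t)h(x)$ with $\deg(h)$ even, then the pairs $\{\alpha,\infty\}$ with $\alpha\in\RR_h$ form a basis, which is permuted by $\Gal(h)$ in the same way as the roots \cite[Sect. 5]{ZFam}. So Theorem \ref{mainAV} proves the implication (ii)$\Rightarrow$(i) of Theorem \ref{main}. (Both doubly transitive groups of degree $4$ are exceptional.) The converse is proved in Section \ref{families}.
\end{sect}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $X=J(C_f)$. By \ref{subsets} we only need to treat exceptional groups. After extending $K$ we may assume that $G$ is the simple group $\PSL_2(q)$, with $q\equiv3\bmod4$ and $q\ge7$. We may also assume that $K$ contains the maximal solvable extension of $\Q$ and, by Proposition \ref{center}, that $\Gamma$ acts trivially on $Z$. Let $H\subset G$ be a point stabilizer and $P$ its normal subgroup of order $q$.

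Suppose that $Z=\Q$. Proposition \ref{givesfactor} and Lemma \ref{congruence} give $d=1$ or $w=1$. The latter is impossible, because $\dim\End^0(X)\le2g^2$ in characteristic zero. So $\End(X)=\Z$.

Suppose that $Z$ is imaginary quadratic. Then $V\otimes\bar\Q_2$ is the sum of $V_\iota=U\otimes W$ and its dual, and $dw=g=(q+1)/2$. The order $q(q-1)/2$ of $H$ is odd and prime to $d$. So $H$ lifts to $\Gamma$, and its projective action on $U$ lifts to a linear one. Thus $V_\iota$ is a tensor product of $H$-modules $U$ and $W$, and $P$ acts nontrivially on one of them. The $H$-orbits of nontrivial characters of $P$ have length $(q-1)/2>g/2$. Therefore $d=1$ or $d=g$. If $d=1$, then $\End^0(X)=Z$ and we are done.

If $d=g$, then $\dim\End^0(X)=2g^2$. So there is a $\bar K$-isogeny $\lambda:Y^g\to X$, where $Y$ is an elliptic curve with complex multiplication. By the theory of complex multiplication we may take $Y$ and all its torsion points to be defined over $K$. An element $\sigma$ of the absolute Galois group then acts on every Tate module of $X$ as ${}^\sigma\lambda\circ\lambda^{-1}\in\End^0(X)$. This element preserves all Tate modules and their Riemann forms, so it is an automorphism of the polarized jacobian. By Torelli's theorem, $\Gamma$ embeds in $\Aut(C_f)$. The latter is a central extension of a finite subgroup of $\PGL_2(\bar K)$ by $\Z/2\Z$, so its only possible nonabelian simple subquotient is $\A_5$. This contradicts $G=\PSL_2(q)$.
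\end{proof}

\section{Polynomials with an alternating factor}
\label{alt}

\begin{proof}[Proof of Theorem \ref{cofactor}]
We apply Section \ref{tate} to $X=J(C_f)$; here $|\BB|=m+r=2g+2$. By hypothesis $G$ has the normal subgroup $\Alt(\RR_h)$, which fixes the other $r$ branch points. Let $\Sigma$ be the set of elements of order $3$ of $\Gamma$ that lift $3$-cycles of $\RR_h$, and let $\Gamma_0$ be the closed subgroup they generate. It is normal in $\Gamma$, preserves $e$, and maps onto $\Alt(\RR_h)$.

All $3$-cycles are conjugate in $\A_m$. So, by \ref{lift}, the set $\Sigma$ is a single conjugacy class of $\Gamma_0$. Each $\sigma\in\Sigma$ has eigenvalues $\zeta,\zeta^{-1},1,\dots,1$ on $V$, where $\zeta$ is a primitive cube root of unity. The planes $(\sigma-1)X_2$ span the space $M_h$ of even subsets of $\RR_h$, which has dimension $m-1$. We record a consequence.
\begin{itemize}
\item[$(*)$] If a saturated sublattice $\Lambda\subset T$ contains $(\sigma-1)T$ for all $\sigma\in\Sigma$, then $\Lambda/2\Lambda\supset M_h$, and the rank of $\Lambda$ is at least $m-1\ge5$.
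\end{itemize}

{\bf Step 1.} {\sl The center.} Suppose that $\sigma\in\Sigma$ moves some $V_\iota$. As $\sigma-1$ has rank $2$, it moves exactly three summands, each of dimension $1$. The involution $\dagger$ permutes these three, so it fixes one. That summand is a symplectic space of dimension $1$, which is absurd. So $\Gamma_0$ preserves every $V_\iota$.

Since $\sigma$ is conjugate to $\sigma^{-1}$ in $\Gamma_0$, its two nontrivial eigenvalues occur in the same summand. Hence there is exactly one $\iota$ such that $\Gamma_0$ acts nontrivially on $V_\iota$. Being unique, $\iota$ is fixed by $\Gamma$, by $\dagger$ and by $\Aut(\bar\Q_2/\Q_2)$. It therefore embeds one simple factor $E$ of $Z$ in $\Q_2$, and both $\Gamma$ and $\dagger$ act trivially on $E$. In particular $E$ is totally real. Its identity element gives a $K$-isogeny between $X$ and a product $Y\times Y'$, where $\Hom(Y,Y')=0$ and $\End^0(Y)$ is central simple of degree $d$ over $E$.

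The space $V_\iota$ is symplectic and defined over $\Q_2$. By $(*)$ applied to $T\cap V_\iota$, we have $\dim V_\iota\ge2\lfloor m/2\rfloor$. The rational Tate module of $Y$ is free over $E\otimes\Q_2$, because endomorphisms have rational characteristic polynomials. So $2\dim(Y)=[E:\Q]\dim V_\iota$. This gives the bound on $\dim(Y)$, and $\dim(Y')\le g-\lfloor m/2\rfloor\le(r-1)/2$.

{\bf Step 2.} {\sl Either $d=1$ or $w=1$.} By \ref{tensor}, $\sigma\in\Sigma$ acts on $V_\iota$ as a tensor product of two isometries of order dividing $3$. Let $(a_0,a,a)$ and $(b_0,b,b)$ be the multiplicities of their eigenvalues $1,\zeta,\zeta^{-1}$. Counting the eigenvalue $\zeta$ on $V_\iota$, we get
$$a_0b+ab_0+ab=1.$$
If $ab\ne0$, then $a=b=1$, $a_0=b_0=0$ and $\dim V_\iota=4$, contrary to Step 1. If $a=0$ then $d=a_0=1$. If $b=0$ then $w=b_0=1$.

{\bf Step 3.} {\sl We have $w\ne1$.} Otherwise the elements of $\Gamma_0$ that centralize $\Oc$ act as $\pm1$ on $V_\iota$ and trivially on the other summands, so $\Gamma_0$ is finite. By \ref{mink}, $T$ is the orthogonal sum of the eigenlattices of $\Gamma_0\cap\Gamma(2)$. They have even rank, so no $\sigma\in\Sigma$ moves any of them. As in Step 1, $\Gamma_0$ acts nontrivially on exactly one eigenlattice $\Lambda$, and $(*)$ applies to it.

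Number the roots of $h$, and let $\gamma\in\Gamma_0$ lift $(12)(34)$. Then $\gamma^2=\pm1$ on $\Lambda$. For $x=\{1,5\}\in M_h$ we have $\gamma x=\{2,5\}$. These two vectors span the image of $(125)-1$ on $X_2$, which is nondegenerate because $(125)$ has odd order. So they pair nontrivially. As $\gamma-1$ has rank at most $2$ on $X_2$, Lemma \ref{involution} shows that $\Lambda$ has rank at most $4$. This contradicts $(*)$. We conclude that $d=1$, that is, $\End^0(Y)=E$.

{\bf Step 4.} If $r<m$, then $g\le m-2<2\lfloor m/2\rfloor$, so $E=\Q$. If $r\le2$, then also $Y'=0$. This proves (i) and (ii).

For (iii) it suffices to verify the hypothesis of Lemma \ref{symmetric}, since that lemma then places $E$, with its identity element, in $\Q\cdot1$. Here $\BB=\RR_h\sqcup\RR_u$. Let $\beta$ be an invariant alternating form on $X_2$. For distinct $a,b,c\in\BB$ put $[a,b,c]=\beta(\{a,b\},\{a,c\})$. This function is symmetric and determines $\beta$, and its sum over the four triples in any four-element set is zero. (Such functions are known as two-graphs.)

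The group $G$ is transitive on the triples with exactly two points in $\RR_h$, and on those with exactly two points in $\RR_u$. Let $c_h$ and $c_u$ be the corresponding values. By the four-term relation the value is $c_h$ on triples inside $\RR_h$, and $c_u$ on triples inside $\RR_u$. Finally, take $a\in\RR_h$ and $b\in\RR_u$. In $X_2$ we have $\sum_{c\ne a}\{a,c\}=0$. Pairing with $\{a,b\}$ gives
$$0=(m-1)c_h+(r-1)c_u=c_h+c_u.$$
So $[a,b,c]$ is constant, and there is only one nonzero $\beta$.
\end{proof}

\section{Families with extra endomorphisms}
\label{families}

We obtain endomorphisms from double cosets in the group of a Galois cover, as in \cite{Ellenberg}. Until the end of Example \ref{seven}, $q\equiv3\bmod4$ is a power of a prime $p$, and $g=(q+1)/2$; note that $g$ is even. Let $H\subset\SL_2(q)$ be the group of upper triangular matrices. It has a unique subgroup $H_0$ of index $2$, and $H=H_0\times\{\pm1\}$.

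\begin{lem}
\label{hecke}
Let $\SL_2(q)$ act on a smooth projective curve $\Cc$ over an algebraically closed field. Suppose that $\Cc/H$ is rational and that $C=\Cc/H_0$ has positive genus. Then $\End^0(J(C))$ contains a square root of $-q$.
\end{lem}

\begin{proof}
Let $\varepsilon\in\Q[\SL_2(q)]$ be the average over $H_0$ minus the average over $H$. It is an idempotent, and its image on $J(\Cc)$ is isogenous to $J(C)$. So $\varepsilon\Q[\SL_2(q)]\varepsilon$ maps unitally to $\End^0(J(C))$. This algebra is opposite to the commutant of the representation induced from the nontrivial character of $H/H_0$. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. The induced representation consists of the functions $\phi:\F_q^2\setminus\{0\}\to\Q$ with $\phi(cv)=\chi(c)\phi(v)$. Paley's operator
$$(S\phi)(v)=\sum_{[v']\in\P^1(\F_q)}\chi(\det(v,v'))\phi(v')$$
commutes with $\SL_2(q)$. The sum $\sum_{[v']}\chi(\det(v,v')\det(v',v''))$ is zero if $v,v''$ are independent, and is $\chi(-1)q$ if $v''=v$. Hence $S^2=-q$.
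\end{proof}

\begin{thm}
\label{counter}
Let $K=\F_p(s)$ with $s$ transcendental, and let
$$h(x)=(x^2-1)^{(q+1)/2}+sx.$$
Then $h$ is separable and $\Gal(h)=\PGaL_2(q)$. The endomorphism algebra of the jacobian of $C:y^2=(x^2-1)h(x)$ contains $\Q(\sqrt{-q})$.
\end{thm}

\begin{proof}
We use Dickson's classical invariants. For a variable $v$ put
$$\xi=(v^q-v)^{-(q-1)/2},\qquad z=\frac{(\xi^2+1)^g}{\xi}=\frac{(v^{q^2}-v)^g}{(v^q-v)^{(q^2+1)/2}}.$$
A substitution $v\mapsto(av+b)/(cv+d)$ from $\SL_2(q)$ divides $v^q-v$ by $(cv+d)^{q+1}$, and $v^{q^2}-v$ by $(cv+d)^{q^2+1}$. Comparing degrees, we see that the fixed fields of $\SL_2(q)$ and $H$ in $\F_q(v)$ are $\F_q(z)$ and $\F_q(\xi)$.

The group $\PGaL_2(q)$ is generated by $\PSL_2(q)$, the automorphisms of the constant field, and $v\mapsto-v$. The last substitution changes the signs of $\xi$ and $z$. So the fixed field of $\PGaL_2(q)$ is $\F_p(z^2)$, and that of the stabilizer of $\infty$ is $\F_p(\xi^2)$. Let $i^2=-1$, so that $i\notin\F_q$, and identify $s$ with $iz$. Then $K$ is a quadratic extension of $\F_p(z^2)$ that is not contained in $\F_q(v)$. The compositum $K\F_q(v)$ thus has group $\PGaL_2(q)$ over $K$, and the point stabilizer has fixed field $K(\xi^2)$. Since $i\xi=-(\xi^2+1)^g/s$, this field is generated by $i\xi$, and $h(i\xi)=0$. The assertions about $h$ follow.

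From now on let $v$ be a variable over $\bar K$. Putting $x=i\xi$, we have
$$(x^2-1)h(x)=-\xi(\xi^2+1)(z+is).$$
As $(q-1)/2$ is odd, this equals $(v^{q^2}-v)(z+is)$ modulo squares in $\bar K(v)$. The latter is not a square, since the zeros of $z+is$ are simple and transcendental over $\F_p$. Let $\Cc$ be the curve $\eta^2=(v^{q^2}-v)(z+is)$. The group $\SL_2(q)$ acts on it by
$$(v,\eta)\mapsto\left(\frac{av+b}{cv+d},\ \frac{\eta}{(cv+d)^{(q^2+1)/2}}\right).$$
The action is faithful, because $(q^2+1)/2$ is odd. The fixed field of $H$ is $\bar K(\xi)$, and $\bar K(C)$ is a quadratic extension of this field inside $\bar K(\Cc)$. Hence $C=\Cc/H_0$, and Lemma \ref{hecke} applies.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
In the coordinate $x_1=1/(x-1)$, the curve of Theorem \ref{counter} takes the form $y_1^2=(x_1+\frac12)h_1(x_1)$, with $\deg(h_1)=q+1$ and $\Gal(h_1)=\PGaL_2(q)$. Every subgroup of $\PGaL_2(q)$ is the Galois group of $h_1$ over a finite extension of $K$. So condition (i) fails for all exceptional groups.
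\end{proof}

The remaining examples are in characteristic zero and come from Riemann's existence theorem.

\begin{ex}
\label{seven}
Let $(q,\zeta)=(3,1)$ or $(7,2)$. In $\SL_2(q)$ put
$$a=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}\zeta^{-1}&0\\1&\zeta\end{pmatrix},\qquad c=(ab)^{-1}.$$
Then $a,b$ have order $3$, while $c$ has trace $3$ and satisfies $c^g=-1$. The matrices $a,b$ generate $\SL_2(q)$. (For $q=7$, no maximal subgroup of $\PSL_2(7)$ contains two elements of order $3$ whose product has order $4$.) Take a transcendental $s\in\C$. Let $\Cc\to\P^1$ be the $\SL_2(q)$-cover with branch cycles $(a,b,-c,-1)$ over $0,1,\infty,s$.

On $\P^1(\F_q)$ the elements $a,b$ have cycle type $(3,1)$ or $(3,3,1,1)$, and $c$ has type $(g,g)$. So $\Cc/H$ is rational. Its map to $\P^1$ is unramified over $s$, and can be written as $R(x)/x^g$ with $R\in\bar\Q[x]$ of degree $2g$. The polynomial $h(x)=R(x)-sx^g$ has Galois group $\PSL_2(q)$ over $\bar\Q(s)$. Since $a,b$ have odd order and $(-c)^g=-1$, the double cover $\Cc/H_0\to\Cc/H$ is branched exactly at $0$, $\infty$ and the roots of $h$. By Lemma \ref{hecke}, the jacobian of $y^2=xh(x)$ has multiplication by $\Q(\sqrt{-q})$.
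\end{ex}

\begin{ex}
\label{primitive}
Let $a,b,c$ be generators of $\A_5$ of orders $2,3,5$ with $abc=1$. Let $\Cc\to\P^1$ be the cover with group $\A_5\times\{\pm1\}$ and branch cycles $(a,b,-c,-1)$ over $0,1,\infty,s$. In the primitive action of $\A_5$ on ten unordered pairs, with stabilizer $\ST_3$, the cycle types of $a,b,c$ are $2^41^2$, $3^31$, $5^2$. As above, $\Cc/\ST_3$ is a curve $y^2=xh(x)$, where $h(x)=R(x)-sx^5$ has degree $10$ and primitive Galois group $\A_5$ over $\bar\Q(s)$.

The permutation representation is the sum of rational irreducible representations of degrees $1,4,5$. Twist them by the sign of $\{\pm1\}$. The multiplicity of a nontrivial irreducible $\rho$ in $H^1(\Cc,\C)$ is the sum of the codimensions of the fixed spaces of the branch cycles, minus $2\dim\rho$. For the degrees $4$ and $5$ we get $2+2+4+4-8=4$ and $2+4+5+5-10=6$. So the jacobian of $y^2=xh(x)$ is isogenous to the product of a surface and a threefold.
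\end{ex}

\begin{ex}
\label{three}
Let $m\ge6$. Consider the involutions $a(j)=-j$ and $b(j)=1-j$ of $\Z/m\Z$, and write $b=b_1\cdots b_k$ as a product of disjoint transpositions. The tuple $(a,a,b,b_1,\dots,b_k)$ has product $1$. It generates $\ST_m$, since $ba$ is $j\mapsto j+1$ and one of the $b_l$ exchanges $0$ and $1$. Together $a$ and $b$ involve $m-1$ transpositions, so the corresponding cover of degree $m$ has genus zero. It is given by some $\phi\in\C(x)$.

Let $z_1,z_2,z_3\in\C$ be its first three branch points. The number $r$ of unramified points above them is $3$ for odd $m$ and $4$ for even $m$. Choose the coordinate $x$ so that these points are finite, and let $u(x)$ be the monic polynomial of degree $r$ vanishing at them. Let $h(x)$ be the numerator of $\phi(x)-s$ over the rational function field $K=\C(s)$. Then $u$ splits over $K$ and $\Gal(h)=\ST_m$. Over $\bar K$, the curve $C_{uh}$ is the normalized pullback by $\phi$ of the genus one curve $y^2=(z-z_1)(z-z_2)(z-z_3)(z-s)$. Hence $J(C_{uh})$ is not absolutely simple.
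\end{ex}

\end{document}
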